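\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{No Local Proof of the Sliding Scale Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

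\begin{document}
\maketitle

\begin{abstract}
The Sliding Scale Conjecture asks for a polynomial-size PCP with constantly many queries, a polynomial alphabet and polynomially small soundness error. A long-standing plan is to start from the PCP theorem and lower the error by re-encoding small pieces of the proof, as is done in parallel repetition, direct product testing, amplification on high-dimensional expanders, concatenation and composition. We show that no such black-box error reduction exists, for any constant number of queries.

For every $q\ge2$ we give a 3CNF formula on $n$ variables that is a constant fraction away from satisfiable and has the following property. Suppose a $q$-query verifier has $N$ tests, each honest proof symbol depends on at most $K$ variables, and locally satisfying views are accepted. Then some proof is accepted with probability at least
\[
q^{-q}\cdot N^{-O_q\left((\log 2K/\log n)^{1/(q-1)}\right)}.
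\]
The alphabet and the running time are unrestricted. Hence polynomially small error requires symbols that depend on polynomially many variables. Earlier impossibility theorems of this kind were about two-prover parallel repetition. We prove a similar bound for low-degree tests that compare small pieces of a polynomial on uniformly random subsets. The conjecture itself remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

The PCP theorem~\cite{AS,ALMSS} provides a verifier that reads a constant number of symbols of a polynomial-size proof and errs with constant probability. Amireddy, Behera, Srinivasan, Sudan and Willumsgaard~\cite{ABSSW} recently showed how little machinery this takes. Their honest prover makes one global step, which turns the witness into four low-degree polynomials. The rest is a re-encoding of small pieces: each bit of the final proof is determined by the restriction of one polynomial to one point or one line. It is natural to ask how much more can be achieved by re-encoding small pieces.

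We study this question for the main open problem about soundness error. The Sliding Scale Conjecture of Bellare, Goldwasser, Lund and Russell~\cite{BGLR} predicts that a verifier with $O(\log n)$ coins, $O(1)$ queries and a polynomial alphabet can have error $n^{-\Omega(1)}$. Dinur, Fischer, Kindler, Raz and Safra~\cite{DFKRS} reached error $2^{-(\log n)^{1-\varepsilon}}$, and $O(1/\varepsilon)$ queries suffice for this~\cite{DHK}. Dinur, Harsha and Kindler~\cite{DHK} reached error $n^{-\Omega(1)}$ with $\poly\log\log n$ queries. Two plans for closing the gap have received particular attention.

\paragraph{Error reduction by local re-encoding:}
The first plan treats the PCP theorem as a black box. One starts from a formula $\varphi$ that is either satisfiable or far from satisfiable, and writes a new proof in which each symbol is computed from a small set of variables of $\varphi$. We call this set the \emph{window} of the symbol. Parallel repetition~\cite{Raz} has this form, but it uses too much randomness. Derandomized direct products~\cite{IKW,DM}, graph powering~\cite{Dinur} and amplification on high-dimensional expanders~\cite{DK,BMVY} have this form as well. Concatenation and composition preserve it, since an inner proof is a function of the few outer symbols that it speaks about.

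For two provers, Feige and Kilian~\cite{FK} found obstacles to derandomizing parallel repetition. A third query changes the picture: three-query direct product tests have soundness exponentially small in the window size~\cite{IKW,DL}, and sparse versions of these tests are actively sought (see, e.g.,~\cite{HR}). The conjecture allows any constant number of queries, so this plan has remained plausible.

\paragraph{The low-degree test:}
The second plan keeps the polynomials and improves the test. Over a field $\F$ of polylogarithmic size, the point-line test used in~\cite{ABSSW} has error at least $1/|\F|$. Moshkovitz~\cite{Mos} showed that a suitable test on $\F^m$ with error $|\F|^{-\Omega(m)}$, short answers and $O(m\log|\F|)$ coins would imply the conjecture. She achieved this error with more coins, by comparing low-dimensional pieces of the polynomial on tuples of points.

\paragraph{Our results:}
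We rule out the first plan. Theorem~\ref{thm:main} gives, for each $q$, a formula with constant gap on which every $q$-query verifier with $N$ tests and windows of size $K$ has error at least
\[
q^{-q}\cdot N^{-q2^{q+1}/\rho},
\qquad\text{where}\qquad
\rho=\left(\frac{\log n}{10(q+\log K)}\right)^{1/(q-1)} .
\]
The windows, the encodings and the tests may depend on the formula in any way. We only ask that the verifier accept views that come from locally satisfying assignments. There are three consequences (Corollary~\ref{cor:main}).
\begin{itemize}
\item With $O(1)$ queries, error $N^{-\Omega(1)}$ requires windows of size $n^{\Omega(1)}$. This holds even if $N$ is superpolynomial.
\item With $q$ queries, polynomial size and polylogarithmic windows, the error is at least $2^{-\widetilde O((\log n)^{1-1/(q-1)})}$. This has the same form as the tradeoff of~\cite{DFKRS}.
\item With polylogarithmic windows, reducing gap $1/\log n$ to polynomially small error requires $\Omega(\sqrt{\log\log n})$ queries. This has the same form as the query bound of~\cite{DHK}.
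\end{itemize}
The window size in the first item is the right threshold, since Dinur and Meir~\cite{DM} obtain polynomially small error using windows of polynomial size and an exponential alphabet.

We also rule out a natural part of the second plan. Theorem~\ref{thm:ldt} considers tests in which every comparison between two windows is made on a uniformly random subset of each. With $O(1)$ queries, polynomial size and polylogarithmic windows, such a test accepts some table with probability $n^{-o(1)}$, although no polynomial explains more than an $n^{-\Omega(1)}$ fraction of that table.

\paragraph{The ideas:}
Our formula says that a certain graph has a coloring with $3\cdot2^q$ colors. The graph is far from having one, but all its small subgraphs are $3$-colorable. Think of the $q$ queried positions as players, each of whom sees only its own window. Suppose they could cover their windows by $2^q$ small sets, in such a way that all owners of a vertex know which set it is assigned to. Then they could color each set with its own three colors and the test would accept.

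The players find these sets by guessing. Because there are only $N$ tests, a few well-chosen elements of an overlap of windows determine a small set that contains the whole overlap. These elements lie in the windows, so guessing them is cheap. For two queries this is enough. For three or more, the new sets overlap one another and create new ambiguities. We resolve those in the same way, using fewer elements and larger sets. After $q-1$ rounds we have one set for each group of players, and the overlap of the sets of two groups lies inside the set of their union. In each round the logarithm of the set size grows by a factor $\rho$, and each guess is right with probability $N^{-O(1/\rho)}$.

\paragraph{Comparison with earlier work:}
The closest result is that of Feige and Kilian~\cite{FK}, whose two provers also cheat by guessing a little of each other's question. Moshkovitz, Ramnarayan and Yuen~\cite{MRY} ruled out a class of analyses of derandomized two-prover repetition. We know of no earlier bound that applies to arbitrary local encodings with three or more queries. Dinur, Harsha and Kindler~\cite{DHK} showed that their parameters are optimal for their particular building blocks. Dikstein and Hopkins~\cite{DH} proved degree lower bounds for certain high-dimensional expanders, and Harsha, Kopparty, Kumar, Saptharishi and Sudan~\cite{HKKSS} found a limitation on derandomizing the point-line test over small fields.

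Two of our ingredients are standard. Lemma~\ref{lem:finger} is the greedy argument behind fingerprints~\cite{KW} and spread families~\cite{ALWZ}. Locally $3$-colorable graphs of large chromatic number are due to Erd\H{o}s~\cite{Erdos}. Working at a sequence of well-separated scales is reminiscent of the lower bound of Gur and Lachish~\cite{GL} for relaxed local decoding. The new ingredient is the system of sets in Lemma~\ref{lem:regions}, together with its use to produce a cheating proof.

\paragraph{What we do not prove:}
We neither prove nor refute the conjecture. Theorem~\ref{thm:main} does not apply to constructions that exploit a global encoding of the witness, such as~\cite{DFKRS,DHK}. It shows that some step of that kind is needed even after the PCP theorem has supplied a gap. Theorem~\ref{thm:ldt} does not cover structured comparisons, such as two planes compared on a line. For $q\ge3$ we do not know whether the exponent $1/(q-1)$ is optimal.

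\subsection*{Organization of the paper}
Section~\ref{sec:prelim} defines the two models and states the theorems. Section~\ref{sec:regions} proves the combinatorial lemma used for both. Section~\ref{sec:formula} describes the formula, and Section~\ref{sec:prover} gives the cheating prover. Section~\ref{sec:ldt} treats low-degree tests. Appendix~\ref{app:graph} contains a routine random graph calculation.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. Throughout, $q\ge2$ is the number of queries, $K\ge1$ bounds the window size, and $N$ bounds the number of tests. A verifier with $r$ coins has $N=2^r$. We set
\begin{equation}\label{eq:params}
L:=q+\log K,\qquad
\rho:=\left(\frac{\log n}{10L}\right)^{1/(q-1)},\qquad
\lambda:=\frac{2^{q+1}\log N}{\rho}.
\end{equation}
For a nonempty set $A$ we write $\dens_A(T):=|T\cap A|/|A|$.

\begin{fact}[Tail bounds, see~\cite{Hoeffding}]\label{fact:tails}
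\leavevmode
\begin{enumerate}
\item If $I$ is a uniformly random $k$-subset of $W$, then for every set $T$ and $\eta>0$,
\[
\Pr\big[|\dens_I(T)-\dens_W(T)|>\eta\big]\le 2e^{-2\eta^2k}.
\]
\item If $Z$ is a sum of independent $[0,1]$-valued random variables, then $\Pr[Z\le \E Z/2]\le e^{-\E Z/8}$, and $\Pr[Z\ge R]\le 2^{-R}$ for every $R\ge6\E Z$.
\end{enumerate}
\end{fact}

\subsection{PCPs}

Let $\varphi$ be a CNF formula on $n$ variables. An assignment to some of the variables is \emph{plausible} if, for every set of at most $n^{1/3}$ clauses, it extends to an assignment that satisfies those clauses. In particular, every restriction of a satisfying assignment is plausible.

\begin{definition}[Local verifier]\label{def:local}
A $(q,K,N)$-\emph{local verifier} for $\varphi$ consists of the following.
\begin{itemize}
\item A finite set of proof positions and an arbitrary alphabet $\Sigma$. Each position $v$ has a window $W_v$ of at most $K$ variables and an encoding $\Enc_v:\{0,1\}^{W_v}\to\Sigma$.
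\item A distribution on a set $\Omega$ of at most $N$ tests. A test $\omega$ reads $q$ distinct positions $v_1(\omega),\dots,v_q(\omega)$ and applies a predicate to their symbols.
\end{itemize}
We require \emph{local completeness}: for every test, and every plausible assignment $a$ to the union of its windows, the test accepts the symbols $\Enc_{v_i}(a|_{W_{v_i}})$, $i\in[q]$.
\end{definition}

A test with fewer than $q$ distinct queries can be padded by positions with empty windows. Local completeness allows the verifier to check every consequence of any $n^{1/3}$ clauses. The error reductions listed in the introduction check far less.

\begin{theorem}[Local verifiers have large error]\label{thm:main}
Let $n$ be sufficiently large and let $q\ge2$ satisfy $2^q\le(\log n)/10$. There is a 3CNF formula $\varphi$ on $n$ variables with the following properties.
\begin{enumerate}
\item Every assignment violates at least a $4^{-q}/144$ fraction of the clauses.
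\item For every $N$ and every $K$ with $\rho\ge2$, every $(q,K,N)$-local verifier for $\varphi$ accepts some proof with probability at least
\[
(q2^\lambda)^{-q}\;=\;q^{-q}\cdot N^{-q2^{q+1}/\rho}.
\]
\end{enumerate}
\end{theorem}

When $q$ is fixed and $\rho<2$, the bound displayed in the abstract holds for a simpler reason, given in Remark~\ref{rem:small}.

\begin{corollary}\label{cor:main}
Consider local verifiers with $N\ge n$ for the formulas of Theorem~\ref{thm:main}, as $n\to\infty$.
\begin{enumerate}
\item If $q$ is fixed and $K=n^{o(1)}$, the error is at least $N^{-o(1)}$.
\item If $q$ is fixed, $K\le\poly\log n$ and $N\le\poly(n)$, the error is at least
\[
2^{-O\left((\log n)^{1-1/(q-1)}(\log\log n)^{1/(q-1)}\right)}.
\]
\item Fix $0<\beta<1$. If $K\le2^{(\log n)^{1-\beta}}$ and $q\le\frac13\sqrt{\beta\log\log n}$, the error is at least $N^{-o(1)}$. Here every assignment violates at least a $1/\log n$ fraction of the clauses.
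\end{enumerate}
\end{corollary}

\begin{proof}
The first two items follow by substitution. For the third, put $\ell=\beta\log\log n$. For large $n$ we have $L\le2(\log n)^{1-\beta}$, so $\log\rho\ge\ell/(2q)\ge\frac32\sqrt\ell$. Also $\log(q2^{q+1})\le\frac23\sqrt\ell+1$. Hence $q2^{q+1}/\rho\to0$. Finally, $q^{-q}=n^{-o(1)}$ and $4^{-q}/144\ge1/\log n$.
\end{proof}

\subsection{Low-Degree Tests}

Let $X$ be a set of $n$ points, $\F$ a finite field and $\cC\subseteq\F^X$ a linear code. We call $\cC$ \emph{$d$-wise independent} if any $d$ coordinates of a random codeword are independent and uniform. Polynomials of degree at most $D<|\F|$ on $X=\F^m$ form a $(D+1)$-wise independent code. The choice $\cC=\F_2^X$ gives direct product tests.

\begin{definition}[Agreement test]
A $(q,K,N)$-\emph{agreement test} for $\cC$ has a finite set of positions $v$, each with a nonempty window $W_v\subseteq X$ of at most $K$ points. A \emph{table} assigns to each $v$ the restriction of some codeword to $W_v$.

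The test is a distribution on a set $\Omega$ of at most $N$ outcomes. Each outcome specifies distinct positions $v_1,\dots,v_q$ and, for each pair $\{i,j\}$, a set $I_{ij}\subseteq W_{v_i}\cap W_{v_j}$ of a prescribed size $k_{ij}\ge0$. The test accepts if, for every pair, the entries at $v_i$ and $v_j$ agree on $I_{ij}$.

The comparisons are \emph{uniformly placed} if, for all $i\ne j$, the set $I_{ij}$ conditioned on $v_i$ is a uniformly random $k_{ij}$-subset of $W_{v_i}$.
\end{definition}

No independence between different comparisons is assumed. Examples include the point-line test, the three-query test of~\cite{IKW,DL}, and tests that compare curves on random tuples of their points.

A distribution $\cD$ on positions is \emph{$d$-spread} if two conditions hold. First, its windows have at least $2d$ points. Second, a random ordered pair of distinct points from the window of a random $v\sim\cD$ takes no value with probability more than $n^{-1.9}$. For large $n$, the second condition holds for every affine-invariant family of windows in $\F^m$.

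\begin{theorem}[Agreement tests have large error]\label{thm:ldt}
Let $\cC$ be $d$-wise independent with $d\ge2$. Consider a $(q,K,N)$-agreement test for $\cC$ with uniformly placed comparisons, and a $d$-spread distribution $\cD$ on its positions. Suppose that $\rho\ge2$ and that $\varepsilon:=|\F|^{-5q^6(\lambda+3q)}$ is at least $2^{-n}$. Then there is a table with the following properties.
\begin{enumerate}
\item The test accepts it with probability at least $\varepsilon$.
\item For every function $g:X\to\F$, the probability over $v\sim\cD$ that the entry at $v$ agrees with $g$ on at least $90\%$ of $W_v$ is at most
\[
\delta:=6\,(0.8|\F|)^{-d}+12\,n^{-0.3}\log|\F|.
\]
\end{enumerate}
\end{theorem}

For example, take polynomials of degree $D\ge m$ on $\F^m$, with $d=D+1$. If $q$ is fixed, $|\F|,K\le\poly\log n$ and $N\le\poly(n)$, then
\[
\varepsilon\ge2^{-O\left((\log n)^{1-1/(q-1)}(\log\log n)^2\right)}=n^{-o(1)},
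\qquad\text{while}\qquad \delta\le n^{-\Omega(1)}.
\]
The same bounds hold for Boolean direct product tests whose windows under $\cD$ have at least $\log n$ points. So for these tests, acceptance with probability $\varepsilon$ does not even imply agreement $\poly(\varepsilon)$ with a global function.

\section{Fingerprints and Regions}\label{sec:regions}

This section is purely combinatorial. We have a finite ground set $X$, a set $\Omega$ with $|\Omega|\le N$, and for each $\omega\in\Omega$ a tuple of windows $W_1(\omega),\dots,W_q(\omega)\subseteq X$ of size at most $K$. Player $i$ sees only $W_i(\omega)$.

\subsection{Fingerprints}

A set drawn from a small family can be located approximately from a few of its elements.

\begin{lemma}[Fingerprints]\label{lem:finger}
Let $B(\omega)\subseteq X$ have size at most $b$ for every $\omega\in\Omega$, and let $\tau>1$. There is a map $C$ from subsets of $X$ to subsets of $X$ such that:
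\begin{enumerate}
\item $|C(\sigma)|\le b\tau$ for every $\sigma$;
\item every $\omega$ has a \emph{fingerprint} $\sigma\subseteq B(\omega)$ with $|\sigma|\le\log N/\log\tau$ and $B(\omega)\subseteq C(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_\sigma:=\{\omega:\sigma\subseteq B(\omega)\}$. If $\Omega_\sigma$ is empty, put $C(\sigma):=\emptyset$. Otherwise, let $C(\sigma)$ consist of the elements that lie in $B(\omega)$ for at least $|\Omega_\sigma|/\tau$ of the $\omega\in\Omega_\sigma$. Counting incidences gives $|C(\sigma)|\cdot|\Omega_\sigma|/\tau\le b|\Omega_\sigma|$, which proves the first item.

Given $\omega$, start with $\sigma=\emptyset$. As long as $B(\omega)\setminus C(\sigma)$ is nonempty, add one of its elements to $\sigma$. Each step shrinks $\Omega_\sigma$ by a factor of more than $\tau$, and $\omega$ remains in $\Omega_\sigma$. So there are at most $\log N/\log\tau$ steps.
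\end{proof}

\subsection{Warmup: Two and Three Players}

With two players, apply Lemma~\ref{lem:finger} to $B=W_1\cap W_2$. The fingerprint lies in both windows, so each player can guess it with probability at least $(K+1)^{-\log N/\log\tau}$. If both succeed, they know a common set $T_{12}\supseteq W_1\cap W_2$ of size at most $K\tau$. They can then treat $T_{12}$ in a common way, and the rest of their windows separately.

With three players, player $2$ obtains sets $T_{12}$ and $T_{23}$ in this manner. These may overlap on most of $W_2$, even when $W_1$ and $W_3$ are disjoint. For an element of the overlap, player $2$ cannot tell whose treatment to follow. The remedy is a set $T_{123}\supseteq T_{12}\cap T_{23}$ known to all three.
\begin{center}
\emph{A fingerprint of $T_{12}\cap T_{23}$ need not lie in anybody's window,\\ but it lies in a small set that each of the players has already found.}
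\end{center}
Each element of this fingerprint is more expensive to guess than before. We compensate by increasing $\tau$, which makes the fingerprint shorter and the resulting set larger. The next lemma carries this out for all groups of players.

\subsection{The Region Lemma}

\begin{lemma}[Regions]\label{lem:regions}
Let $L,\rho,\lambda$ be as in~\eqref{eq:params}, with $\rho\ge2$. There exist
\begin{itemize}
\item a set $T_S(\omega)\subseteq X$, called a \emph{region}, for each $\omega\in\Omega$ and each nonempty $S\subseteq[q]$, and
\item a nonempty list $\cL_i(W)$ of at most $2^\lambda$ families $(T_S)_{S\ni i}$, for each $i\in[q]$ and each $W\subseteq X$ with $|W|\le K$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item \textbf{Size:} Every family in $\cL_i(W)$ has $T_{\{i\}}=W$, and all its sets have size at most $n^{0.3}$.
\item \textbf{Guessing:} For every $\omega$ and $i$, the family $(T_S(\omega))_{S\ni i}$ belongs to $\cL_i(W_i(\omega))$.
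\item \textbf{Overlaps:} $T_S(\omega)\cap T_{S'}(\omega)\subseteq T_{S\cup S'}(\omega)$ for all $\omega,S,S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_\ell:=L\rho^{\ell-1}$ for $1\le\ell\le q$. Then $a_\ell\ge2a_{\ell-1}$ and $2^{3a_q}=n^{0.3}$.

\paragraph{Defining the regions.}
We proceed by induction on $\ell=|S|$, maintaining the bound $|T_S|\le2^{3a_\ell}$. Set $T_{\{i\}}(\omega):=W_i(\omega)$, which satisfies the bound since $K\le2^L$. For $|S|=\ell\ge2$, define
\[
R_{i,S}(\omega):=\bigcup_{S':\ i\in S'\subsetneq S}T_{S'}(\omega)\quad(i\in S),
\qquad\qquad
B_S(\omega):=\bigcap_{i\in S}R_{i,S}(\omega).
\]
The union has fewer than $2^{q-1}$ terms, and $q\le L\le a_{\ell-1}$. Therefore
\begin{equation}\label{eq:Rsize}
|R_{i,S}(\omega)|+1\le2^{q-1}\cdot2^{3a_{\ell-1}}\le2^{4a_{\ell-1}}.
\end{equation}
Apply Lemma~\ref{lem:finger} to $B_S$ with $b=2^{4a_{\ell-1}}$ and $\tau=2^{a_\ell}$, and call the resulting map $C_S$. Every value of $C_S$ has size at most $2^{4a_{\ell-1}+a_\ell}\le2^{3a_\ell}$. Choose a fingerprint $\sigma_S(\omega)\subseteq B_S(\omega)$ of size at most $\log N/a_\ell$, and set
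\[
T_S(\omega):=C_S(\sigma_S(\omega))\supseteq B_S(\omega).
\]

\paragraph{Overlaps.}
If one of $S,S'$ contains the other, there is nothing to prove. Otherwise both are proper subsets of $S\cup S'$, and every $i\in S\cup S'$ lies in one of them. So an element of $T_S(\omega)\cap T_{S'}(\omega)$ lies in $R_{i,S\cup S'}(\omega)$ for every such $i$. It thus lies in $B_{S\cup S'}(\omega)\subseteq T_{S\cup S'}(\omega)$.

\paragraph{The lists.}
Let $\cL_i(W)$ consist of all possible outputs of Algorithm~\ref{alg:list}.

\begin{algorithm}[H]
\caption{Guessing the regions of player $i$}\label{alg:list}
\DontPrintSemicolon
\KwIn{An index $i\in[q]$ and a set $W$ with $|W|\le K$}
$T_{\{i\}}\gets W$\;
\For{each $S\ni i$ with $|S|\ge2$, in order of increasing size}{
$R\gets\bigcup_{S':\,i\in S'\subsetneq S}T_{S'}$\;
Choose any $\sigma\subseteq R$ with $|\sigma|\le\log N/a_{|S|}$\;
$T_S\gets C_S(\sigma)$\;
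}
\Return{$(T_S)_{S\ni i}$}
\end{algorithm}

The size bound for $C_S$ holds on all inputs. Hence every output satisfies item~1, and the set $R$ in Line~3 always satisfies~\eqref{eq:Rsize}. For $|S|=\ell$, the number of choices in Line~4 is at most
\[
(|R|+1)^{\log N/a_\ell}\le N^{4a_{\ell-1}/a_\ell}=N^{4/\rho}.
\]
The loop runs fewer than $2^{q-1}$ times, so there are at most $N^{2^{q+1}/\rho}=2^\lambda$ outputs.

Finally, run the algorithm on $W=W_i(\omega)$. If the earlier choices have produced the sets $T_{S'}(\omega)$, then $R=R_{i,S}(\omega)\supseteq B_S(\omega)$. So $\sigma_S(\omega)$ is an allowed choice, and it produces $T_S(\omega)$. This proves item~2.
\end{proof}

\section{A Formula That Is Satisfiable on Every Region}\label{sec:formula}

We use the following form of Erd\H{o}s's graphs~\cite{Erdos}. It is proved in Appendix~\ref{app:graph}.

\begin{lemma}\label{lem:graph}
Let $\nu$ be sufficiently large and let $2\le c\le2\log\nu$. There is a loopless multigraph $G=(V,E)$ with $|V|=\nu$ and $E\neq\emptyset$ such that:
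\begin{enumerate}
\item every coloring of $V$ with $c$ colors leaves at least $|E|/(4c)$ edges monochromatic;
\item every set of at most $\sqrt\nu$ vertices induces a $3$-colorable subgraph.
\end{enumerate}
\end{lemma}

\paragraph{Setup.}
Let $n,q$ be as in Theorem~\ref{thm:main}. Put $c:=3\cdot2^q$ and $\nu:=\lfloor n/(2c)\rfloor$. Then $c\le\log n$, and $\nu\ge n^{0.8}$ for large $n$. So Lemma~\ref{lem:graph} applies, and $\sqrt\nu\ge n^{0.4}$. For each $T\subseteq V$ with $|T|\le\sqrt\nu$, fix a proper coloring $\psi_T:T\to\{1,2,3\}$ of the subgraph induced by $T$.

\paragraph{The formula.}
For each $u\in V$ and $a\in[c]$ there are variables $x_{u,a}$ and $y_{u,a}$, which we say \emph{belong to} $u$. We add unused variables to make the total $n$. The \emph{vertex clauses} of $u$ are
\[
(\neg y_{u,1}\vee x_{u,1}),\qquad
(\neg y_{u,a}\vee y_{u,a-1}\vee x_{u,a})\ \ (2\le a\le c),\qquad
(y_{u,c}).
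\]
Together they imply that some $x_{u,a}$ is true. For each edge $uu'\in E$, the formula $\varphi$ contains a group of $3c+2$ clauses: a copy of the vertex clauses of $u$, a copy of those of $u'$, and $(\neg x_{u,a}\vee\neg x_{u',a})$ for each $a\in[c]$.

A coloring $\chi:U\to[c]$ of a set $U\subseteq V$ \emph{induces} an assignment. For $u\in U$, make $x_{u,a}$ true if and only if $\chi(u)=a$, and make $y_{u,a}$ true if and only if $\chi(u)\le a$. Unused variables are set to false. If $\chi$ is proper on the subgraph induced by $U$, this assignment satisfies every clause whose variables all belong to vertices of $U$.

\begin{claim}\label{clm:gap}
Every assignment violates at least a $4^{-q}/144$ fraction of the clauses of $\varphi$.
\end{claim}

\begin{proof}
Color each $u$ by the least $a$ for which $x_{u,a}$ is true, or by $1$ if there is none. If all clauses in the group of an edge are satisfied, its endpoints receive different colors. So at least a $1/(4c)$ fraction of the groups contain a violated clause. Each group has at most $4c$ clauses, and $16c^2=144\cdot4^q$.
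\end{proof}

\section{The Cheating Prover}\label{sec:prover}

We now prove Theorem~\ref{thm:main}. Its first item is Claim~\ref{clm:gap}.

\paragraph{Setup.}
Fix a $(q,K,N)$-local verifier for $\varphi$ with $\rho\ge2$. For a position $v$, let $A_v\subseteq V$ be the set of vertices to which the variables of $W_v$ belong. Then $|A_v|\le K$. Apply Lemma~\ref{lem:regions} with ground set $V$ and windows $A_{v_1(\omega)},\dots,A_{v_q(\omega)}$. All sets in the lists have size at most $n^{0.3}\le\sqrt\nu$, so $\psi_T$ is defined for each of them.

Identify the $c=3\cdot2^q$ colors with the pairs $(S,\gamma)$, where $S\subseteq[q]$ and $\gamma\in\{1,2,3\}$. Each group of players thus has three colors of its own. The three colors with $S=\emptyset$ are kept in reserve. We build a random proof by running Algorithm~\ref{alg:prover} independently at every position.

\begin{algorithm}[H]
\caption{Cheating prover}\label{alg:prover}
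\DontPrintSemicolon
\KwIn{A proof position $v$}
Choose $i\in[q]$ uniformly, then choose $(T_S)_{S\ni i}\in\cL_i(A_v)$ uniformly\;
\For{each $u\in A_v$}{
Let $S$ be a largest set with $i\in S$ and $u\in T_S$\;
Give $u$ the color $(S,\psi_{T_S}(u))$\;
}
Let $a$ be the assignment to $W_v$ induced by this coloring\;
\Return{$\Enc_v(a)$}
\end{algorithm}

Line~3 is well defined because $T_{\{i\}}=A_v$. Ties are broken arbitrarily.

\paragraph{Proof overview.}
We fix a test and condition on all its positions guessing correctly. The overlap property then shows that they describe a single coloring. Separate colors for separate groups make this coloring proper, and the reserved colors make its assignment plausible.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
Fix a test $\omega$, and write $v_i=v_i(\omega)$ and $T_S=T_S(\omega)$. Let $\mathcal{E}$ be the event that, for every $i$, position $v_i$ chooses the index $i$ and the family $(T_S)_{S\ni i}$. This family is in its list, and the $q$ positions are distinct. Hence
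\[
\Pr[\mathcal{E}]\ge(q2^\lambda)^{-q}.
\]
We show that the test accepts whenever $\mathcal{E}$ occurs.

\paragraph{The positions agree.}
Let $U:=A_{v_1}\cup\dots\cup A_{v_q}$. For $u\in U$, let $S(u)$ be the union of all $S$ with $u\in T_S$. By the overlap property, $u\in T_{S(u)}$. Thus $S(u)$ is the unique largest set whose region contains $u$. If $u\in A_{v_i}=T_{\{i\}}$, then $i\in S(u)$, so position $v_i$ selects $S(u)$ in Line~3. All $q$ positions therefore use restrictions of the one coloring
\[
\chi(u):=\big(S(u),\,\psi_{T_{S(u)}}(u)\big),\qquad u\in U.
\]

\paragraph{The coloring is proper.}
Let $u,u'\in U$ be adjacent. If $S(u)\ne S(u')$, their colors differ in the first coordinate. Otherwise both lie in $T_{S(u)}$, and their colors differ in the second coordinate because $\psi_{T_{S(u)}}$ is proper.

\paragraph{The assignment is plausible.}
Take any set of at most $n^{1/3}$ clauses. Let $Y$ be the set of vertices outside $U$ to which some variable of these clauses belongs. Each clause involves at most two vertices, so $|Y|\le2n^{1/3}\le\sqrt\nu$. Extend $\chi$ to $Y$ by $\chi(u):=(\emptyset,\psi_Y(u))$. No vertex of $U$ has first coordinate $\emptyset$, so the extension is proper on $U\cup Y$. The assignment it induces satisfies the chosen clauses.

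Thus the assignment induced by $\chi$ on $W_{v_1}\cup\dots\cup W_{v_q}$ is plausible, and the $q$ symbols read by the test are its encodings. By local completeness the test accepts.

Every test therefore accepts the random proof with probability at least $(q2^\lambda)^{-q}$. Averaging over the tests and fixing the prover's coins gives the required proof.
\end{proof}

\begin{remark}
The argument treats each test separately. If local completeness holds only for a set of tests of total probability $\alpha$, the lower bound is multiplied by $\alpha$.
\end{remark}

\begin{remark}\label{rem:small}
For fixed $q$, the case $\rho<2$ means that $\log 2K=\Omega_q(\log n)$, and the bound in the abstract reads $q^{-q}N^{-O_q(1)}$. This holds for every verifier in which each test accepts some view, because the most likely test has probability at least $1/N$.
\end{remark}

\section{Cheating in Low-Degree Tests}\label{sec:ldt}

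We now prove Theorem~\ref{thm:ldt}. A table entry has to be the restriction of a single codeword, so we can no longer treat different regions of a window differently. Uniform placement makes up for this. A large comparison set is a good sample of both windows, which forces one region to cover most of each. A small comparison can be passed by luck.

\paragraph{Setup.}
Apply Lemma~\ref{lem:regions} to the windows $W_i(\omega):=W_{v_i(\omega)}$. Put
\[
\eta:=\frac1{4q^2},\qquad k_0:=8q^4(\lambda+3q).
\]
Let $\Gamma$ be the graph on $[q]$ whose edges are the pairs with $k_{ij}\ge k_0$. Call an outcome $\omega$ \emph{typical} if
\begin{equation}\label{eq:typical}
\big|\dens_{I_{ij}}(T)-\dens_{W_i}(T)\big|\le\eta
\end{equation}
for every ordered pair $(i,j)$ that is an edge of $\Gamma$, and every set $T$ that occurs in some family of $\cL_i(W_i)$.

Conditioned on $v_i$, the list $\cL_i(W_i)$ is fixed and involves at most $2^{q-1+\lambda}$ sets. By uniform placement and Fact~\ref{fact:tails}, the probability that $\omega$ is not typical is at most
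\[
q^2\cdot2^{q-1+\lambda}\cdot2e^{-2\eta^2k_0}
=q^2\,2^{q+\lambda}e^{-(\lambda+3q)}\le q^2\,4^{-q}\le\tfrac12 .
\]

\begin{claim}\label{clm:dense}
Let $\omega$ be typical, and let $S\subseteq[q]$ induce a connected subgraph of $\Gamma$. Then for every $i\in S$,
\[
\dens_{W_i}(T_S(\omega))\ge1-2q|S|\eta\ge\tfrac12 .
\]
\end{claim}

\begin{proof}
We use induction on $|S|$ and omit $\omega$ from the notation. The case $|S|=1$ is immediate. Otherwise choose $b\in S$ such that $S':=S\setminus\{b\}$ is connected, and choose a neighbor $a\in S'$ of $b$. Put $\theta:=1-2q|S'|\eta$.

The region $T_{S'}$ occurs in the list of player $a$. By induction and~\eqref{eq:typical}, its density in $I_{ab}$ is at least $\theta-\eta$. Since $I_{ab}\subseteq W_b=T_{\{b\}}$, the overlap property gives $T_{S'}\cap I_{ab}\subseteq T_S$. So $T_S$ also has density at least $\theta-\eta$ in $I_{ab}$.

The region $T_S$ occurs in the list of every player in $S$. By~\eqref{eq:typical}, its density in $W_a$ is at least $\theta-2\eta$, and its densities in $W_i$ and $W_j$ differ by at most $2\eta$ whenever $i,j\in S$ are adjacent. Every $i\in S$ is joined to $a$ by a path in $S$ with at most $q-1$ edges. Hence $\dens_{W_i}(T_S)\ge\theta-2q\eta$, as required.
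\end{proof}

The cheating table gives each position a set, its \emph{key}, and uses one random codeword for each key.

\begin{algorithm}[H]
\caption{Cheating table}\label{alg:table}
\DontPrintSemicolon
For each $T\subseteq X$, choose $f_T\in\cC$ uniformly and independently\;
\For{each position $v$, independently}{
Choose uniformly an index $i\in[q]$, a family $(T_S)_{S\ni i}\in\cL_i(W_v)$, and a set $S\ni i$\;
\leIf{$\dens_{W_v}(T_S)\ge\frac12$}{$\key(v)\gets T_S$}{$\key(v)\gets W_v$}
Set the entry at $v$ to $f_{\key(v)}|_{W_v}$\;
}
\end{algorithm}

Whatever the choices are, $\key(v)$ has at most $n^{0.3}$ points and contains at least half of $W_v$.

\begin{proof}[Proof of Theorem~\ref{thm:ldt}]
We bound the acceptance probability of the random table, and then its agreement with global functions.

\paragraph{Acceptance.}
Fix a typical $\omega$. With probability at least $(q\cdot2^\lambda\cdot2^{q-1})^{-q}\ge2^{-q(\lambda+2q)}$, each $v_i$ chooses the index $i$, the family $(T_S(\omega))_{S\ni i}$, and the connected component of $i$ in $\Gamma$. Condition on this event. By Claim~\ref{clm:dense}, the key of $v_i$ is the region of its component. So all comparisons along edges of $\Gamma$ succeed.

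The other comparisons involve at most $q^2k_0/2=4q^6(\lambda+3q)$ points in total. Each point imposes one homogeneous linear equation on the codewords $(f_T)_T$, which are uniform and independent of the keys. All these equations hold with probability at least $|\F|^{-4q^6(\lambda+3q)}$. The expected acceptance probability of the table is therefore at least
\begin{equation}\label{eq:accept}
\tfrac12\cdot2^{-q(\lambda+2q)}\cdot|\F|^{-4q^6(\lambda+3q)}\ge2\varepsilon .
\end{equation}

\paragraph{No key is popular.}
Fix any choice of keys. Suppose that $\key(v)=T$, with $v$ in the support of $\cD$. Since $|W_v|\ge4$ and $T$ contains half of $W_v$, a random ordered pair of distinct points of $W_v$ lies in $T$ with probability at least $1/6$. As $\cD$ is $d$-spread,
\[
\Pr_{v\sim\cD}[\key(v)=T]\le6|T|^2n^{-1.9}\le6n^{-1.3}=:\mu .
\]

\paragraph{No function explains the table.}
Fix $g:X\to\F$ and a window $W$ with $|W|\ge2d$. A random codeword agrees with $g$ on a random $d$-subset of $W$ with probability $|\F|^{-d}$. If a codeword agrees with $g$ on $90\%$ of $W$, then it agrees with $g$ on a random $d$-subset with probability at least
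\[
\left(\frac{0.9|W|-d}{|W|-d}\right)^d\ge0.8^d.
\]
So a random codeword agrees with $g$ on $90\%$ of $W$ with probability at most $p:=(0.8|\F|)^{-d}$.

Let $Z_T$ be the $\cD$-measure of the positions $v$ for which $\key(v)=T$ and $f_T$ agrees with $g$ on $90\%$ of $W_v$. The variables $Z_T$ are independent and lie in $[0,\mu]$, and $\sum_T\E Z_T\le p$. Since $\delta\ge6p$ and $\delta/\mu\ge2n\log|\F|$, Fact~\ref{fact:tails} applied to $\sum_TZ_T/\mu$ gives
\[
\Pr\Big[\sum_TZ_T\ge\delta\Big]\le2^{-\delta/\mu}\le|\F|^{-2n}.
\]
There are $|\F|^n$ functions $g$. So the table fails the second item of the theorem with probability at most $|\F|^{-n}\le2^{-n}\le\varepsilon$.

Such tables contribute at most $\varepsilon$ to the expectation in~\eqref{eq:accept}. Hence some table satisfies the second item and is accepted with probability at least $\varepsilon$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

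\begin{proof}
Put $\Delta:=32c^2$ and $M:=\Delta\nu$. Choose $M$ edges independently, each a uniformly random pair of distinct vertices. We show that both properties hold with probability $1-o(1)$ as $\nu\to\infty$, uniformly in $c\le2\log\nu$.

\paragraph{Colorings.}
Fix a coloring with $c$ colors. By convexity, a random pair is monochromatic with probability at least $(\nu/c-1)/(\nu-1)\ge1/(2c)$. By Fact~\ref{fact:tails}, fewer than $M/(4c)$ edges are monochromatic with probability at most $e^{-M/(16c)}=e^{-2c\nu}$. There are $c^\nu\le e^{c\nu}$ colorings, so the first property fails with probability at most $e^{-c\nu}$.

\paragraph{Small sets.}
Let $1\le j\le\sqrt\nu$ and $h:=\lceil3j/2\rceil$. A random pair lies in a given $j$-set with probability at most $j^2/\nu^2$. For large $\nu$ we have $e\Delta j/\nu<1$. So the probability that some $j$-set spans at least $h$ edges is at most
\[
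\binom\nu j\binom Mh\left(\frac{j^2}{\nu^2}\right)^h
\le\left(\frac{e\nu}j\right)^j\left(\frac{e\Delta j}\nu\right)^{3j/2}
\le\left(13\,\Delta^{3/2}\nu^{-1/4}\right)^j .
\]
Since $\Delta=O(\log^2\nu)$, the sum over $j$ is $o(1)$.

Thus, with probability $1-o(1)$, every nonempty set of $j\le\sqrt\nu$ vertices spans fewer than $3j/2$ edges. Each such set contains a vertex with at most two neighbors in the set. Removing that vertex, coloring the rest by induction and putting it back gives a proper $3$-coloring.
\end{proof}

\end{document}
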